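\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\def\qed{\hfill$\square$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Ghirlanda-Guerra identities and ultrametricity:\\ A proof by the pigeonhole principle.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Panchenko's theorem that the Ghirlanda-Guerra identities force an overlap array
with finitely many values to be ultrametric. The main step, the duplication of a replica, is deduced from the fact that
events whose probabilities dominate a multiple of the harmonic series cannot be disjoint. No representation theorem,
invariance principle or induction on the number of values is needed. By compactness, the same proof covers
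arbitrary overlap distributions.
\end{abstract}
\vspace{0.5cm}

\section{Introduction and main result.}

Let $R=(R_{l,l'})_{l,l'\geq 1}$ be a random symmetric non-negative definite array with $R_{l,l}=1$. We refer to its
indices as replicas and to its entries as overlaps. For distinct replicas $l_1,\ldots,l_n$ we write
$$
R(l_1,\ldots,l_n)=(R_{l_s,l_t})_{s,t\leq n}, \qquad R^n=R(1,\ldots,n).
$$
Throughout the paper $R$ is weakly exchangeable, that is, each $R(l_1,\ldots,l_n)$ has the law of $R^n$.
The Ghirlanda-Guerra identities \cite{GG} are the relations
\begin{equation}
\e f(R^n)\psi(R_{1,n+1})=\frac{1}{n}\,\e f(R^n)\,\e\psi(R_{1,2})+\frac{1}{n}\sum_{l=2}^{n}\e f(R^n)\psi(R_{1,l}),
\label{GG}
\end{equation}
required for all $n\geq 2$ and all bounded measurable $f$ and $\psi$. The discrete case is the one in which
\begin{equation}
\p\bigl(R_{1,2}\in\{q_1,\ldots,q_k\}\bigr)=1
\label{finite}
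\end{equation}
for some constants $q_1,\ldots,q_k\in[-1,1]$. Our purpose is to give a direct proof of the following result of Panchenko.

\begin{theorem}\label{ThMain}(\cite{PGG}, \cite{PGG2})
If $R$ satisfies (\ref{GG}) and (\ref{finite}), then it is ultrametric:
\begin{equation}
\p\bigl(R_{2,3}\geq\min(R_{1,2},R_{1,3})\bigr)=1.
\label{ultra}
\end{equation}
\end{theorem}

Results of this kind begin with Arguin and Aizenman \cite{AA}, who treated the discrete case under a stochastic stability
hypothesis. Theorem \ref{ThMain} was first proved in \cite{PGG}, by generating $R$ from a random measure on a Hilbert space
through the Dovbysh-Sudakov representation \cite{DS} and establishing an invariance principle for that measure.
Talagrand's proof \cite{Tal-New} keeps the invariance principle and avoids the representation. The proof in \cite{PGG2}
does the opposite: it conditions the replicas to be distinct, and applies the representation at each step of an
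induction on $k$. Panchenko then removed the assumption (\ref{finite}) in \cite{PUltra}. He showed that a replica in any
possible configuration can be duplicated, with the copy no closer to the original than the nearest of the other replicas,
and that repeated duplication is impossible for a non-ultrametric triple. The second step takes a few lines. The difficulty
is in the first (Theorem 4 in \cite{PUltra}), which is derived from a further invariance principle for the random measure
and for the weights it gives to random partitions. The book \cite{DM} refers to these last two arguments for the
discrete and the general case respectively.

We keep the plan of \cite{PUltra}: both the duplication property and the geometric argument that concludes the proof
are taken from that paper. What is new is the proof of duplication, Lemma \ref{Lem1} below. It starts from a lower bound
of order $1/j$ on the probability that replica $1$ is far from each of the replicas $2,\ldots,j$. The recursion behind this
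bound comes from Talagrand's proof of the positivity principle (Section 6.6 in \cite{SG}; see also \cite{Posit} and
Lemma 1 in \cite{PGG}). Our observation is that, once replicas $1$ and $j$ are interchanged in the $j$th event, any two of
these events that occur together produce a duplicate. Since the harmonic series diverges, two of them must do so with
positive probability. The argument involves only the finite matrices $R^n$, and none of the results quoted above is assumed.
At the end of the paper we show that it also gives the general theorem of \cite{PUltra}, under a hypothesis
weaker than (\ref{GG}).

\section{Proof.}

Let $n\geq 2$ and $c\in\Reals$, and let $D$ be an event determined by $R^n$ on which $R_{1,2},\ldots,R_{1,n}\leq c$.
Take $f(R^n)=I_D$ and $\psi(x)=I(x\leq c)$ in (\ref{GG}). Dropping the first term on the right, which is non-negative, we get
\begin{equation}
\p\bigl(D\cap\{R_{1,n+1}\leq c\}\bigr)\geq\frac{n-1}{n}\,\p(D).
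\label{step}
\end{equation}
This is our only use of the Ghirlanda-Guerra identities.

\begin{lemma}\label{Lem1}
Let $n\geq 2$ and let $B$ be a Borel set of $n\times n$ matrices $(a_{l,l'})$, each of which satisfies
$a_{1,2},\ldots,a_{1,n}\leq c$. If $\p(R^n\in B)>0$, then
\begin{equation}
\p\bigl(R(1,2,\ldots,n)\in B,\ R(n+1,2,\ldots,n)\in B,\ R_{1,n+1}\leq c\bigr)>0.
\label{dup}
\end{equation}
\end{lemma}
\textbf{Proof.}
For $j\geq n$, let
$$
D_j=\bigl\{R(1,2,\ldots,n)\in B,\ R_{1,l}\leq c \mbox{ for all } 1<l\leq j\bigr\}.
$$
Then $D_n=\{R^n\in B\}$, and (\ref{step}) gives $j\,\p(D_{j+1})\geq(j-1)\,\p(D_j)$. Hence
\begin{equation}
\p(D_j)\geq\frac{n-1}{j-1}\,\p(R^n\in B).
\label{harmonic}
\end{equation}
For $j>n$, interchanging the replicas $1$ and $j$ turns $D_j$ into the event
$$
E_j=\bigl\{R(j,2,\ldots,n)\in B,\ R_{l,j}\leq c \mbox{ for all } 1\leq l<j\bigr\},
$$
which therefore has the same probability. By (\ref{harmonic}), $\sum_{j>n}\p(E_j)=\infty$, so $\p(E_i\cap E_j)>0$
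for some $n<i<j$. On $E_i\cap E_j$ we have
$$
R(i,2,\ldots,n)\in B,\qquad R(j,2,\ldots,n)\in B,\qquad R_{i,j}\leq c.
$$
Since $R(i,2,\ldots,n,j)$ has the law of $R^{n+1}$, this proves (\ref{dup}).
\qed

\noindent\textbf{Proof of Theorem \ref{ThMain}.}
Call an $n\times n$ matrix $A=(a_{l,l'})$ \emph{admissible} if $\p(R^n=A)>0$. Such a matrix is the Gram matrix of $n$ unit
vectors, and it stays admissible when its indices are permuted. Lemma \ref{Lem1} with $B=\{A\}$ therefore allows us to
duplicate any index $s\leq n$, in the following sense.
\begin{enumerate}
\item[(D)] If $A$ is admissible, $n\geq 2$ and all off-diagonal entries of $A$ are at most $c$, then $A$ extends to an
admissible matrix of size $n+1$ with $a_{s,n+1}\leq c$ and $a_{l,n+1}=a_{l,s}$ for $l\leq n$, $l\neq s$.
\end{enumerate}
The off-diagonal entries of the extension are again at most $c$, so (D) can be iterated.

Suppose that (\ref{ultra}) fails. Then some admissible $3\times 3$ matrix has one overlap strictly smaller than the other
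two. After a permutation of the indices,
\begin{equation}
a_{1,2}=a,\quad a_{1,3}=b,\quad a_{2,3}=c, \qquad\mbox{where } a<b\leq c.
\label{bad}
\end{equation}
Given $m\geq 1$, duplicate the index $2$ and then the index $3$, each $m-1$ times. Let $I$ consist of $2$ and its copies, and
$J$ of $3$ and its copies, so that $|I|=|J|=m$. The resulting matrix is the Gram matrix of unit vectors $(v_l)$ with
$v_l\cdot v_{l'}\leq c$ for $l\neq l'$ and
$$
v_1\cdot v_i=a,\quad v_1\cdot v_j=b,\quad v_i\cdot v_j=c \qquad\mbox{for } i\in I,\ j\in J.
$$
The vector $u=\sum_{j\in J}v_j-\sum_{i\in I}v_i$ then satisfies
$$
m^2(b-a)^2=(v_1\cdot u)^2\leq\|u\|^2\leq 2\bigl(m+m(m-1)c\bigr)-2m^2c=2m(1-c).
$$
Since $a<b$, this is false for large $m$.
\qed

The assumption (\ref{finite}) served only to let us work with atoms of the law of $R^n$. Replacing atoms by points of the
support, we obtain the following extension.

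\begin{theorem}\label{ThGen}
Let $R$ be a symmetric, non-negative definite, weakly exchangeable array with unit diagonal. If (\ref{step}) holds for all
$n$, $c$ and $D$ as specified there, then (\ref{ultra}) holds. In particular, (\ref{GG}) implies (\ref{ultra}) whatever
the law of $R_{1,2}$.
\end{theorem}
\textbf{Proof.}
Now call $A$ admissible if it lies in the support $S_n$ of the law of $R^n$. This is a compact set of Gram matrices of unit
vectors, invariant under permutations of the indices. If (\ref{ultra}) fails, then $S_3$ contains a matrix of the form
(\ref{bad}). So the preceding proof applies once we check (D), and it is enough to do this for $s=1$.

Let $A$ be as in (D). For $\eps>0$, let $B_\eps$ be the set of matrices whose entries differ from those of $A$ by at most
$\eps$. Then $\p(R^n\in B_\eps)>0$. By Lemma \ref{Lem1}, applied to $B_\eps$ and $c+\eps$, the compact set
$$
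\bigl\{M\in S_{n+1}:\ M(1,2,\ldots,n)\in B_\eps,\ M(n+1,2,\ldots,n)\in B_\eps,\ M_{1,n+1}\leq c+\eps\bigr\}
$$
is not empty. These sets decrease as $\eps\downarrow 0$, so they have a common point, which is the extension required in (D).
\qed

Theorem \ref{ThGen} contains the main result of \cite{PUltra}, where $R_{l,l'}=\sigma^l\cdot\sigma^{l'}$ for a sample
$(\sigma^l)$ from a random measure on the unit ball of a Hilbert space. Indeed, raising the diagonal entries of that array to
$1$ preserves non-negative definiteness, weak exchangeability and (\ref{GG}), and does not affect (\ref{ultra}).
Finally, (\ref{step}) is strictly weaker than (\ref{GG}). It is linear in the law of $R$, so it passes to mixtures,
whereas (\ref{GG}) does not: if all off-diagonal entries equal one random variable $X\in[0,1]$, then (\ref{step}) always
holds, while (\ref{GG}) with $n=2$ forces $\e X^2=(\e X)^2$.

\end{document}
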